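\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{center}
{\huge\bf Thermal radiation and the Schr\"{o}dinger picture beyond the harmonic oscillator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
Faria, Fran\c{c}a, Gomes and Sponchiado showed that a charged harmonic oscillator acquires the correct thermal distribution when its Schr\"{o}dinger equation contains the classical {\it thermal} field and the Abraham--Lorentz force, but no {\it zero-point} field. Here we consider a general smooth confining potential, in the weak coupling approximation and with all its levels. We prove that this prescription admits the Gibbs state, at any given temperature $T>0$ and in any dimension, {\it if and only if} the potential is quadratic. The error is not small for a small anharmonicity. For a quartic perturbation and $kT\geq\hbar\omega_0/\ln 2$, the long-time population of every level tends to zero with the perturbation. We then give a deterministic, temperature independent radiation reaction that agrees with the Abraham--Lorentz force on coherent states. We prove that, with the thermal field alone, it leads to the Gibbs distribution from every initial state, for {\it every} such potential in one dimension.
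\end{abstract}

\section*{1. Introduction}

How much of the interaction between atoms and radiation can be described with classical fields is an old question, revived by M.D. Crisp and E.T. Jaynes \cite{Crisp}. A.J. Faria et al. \cite{Faria02} found that a classical zero-point field, inserted into the Schr\"{o}dinger equation of a harmonic oscillator, doubles its ground state energy. Faria, Fran\c{c}a, Gomes and Sponchiado \cite{Faria} then kept only the thermal field and the radiation reaction. For a weakly damped oscillator of frequency $\omega_0$ they obtained the correct distribution
\begin{equation}
P_T(x)=\frac{e^{-x^2/2\Delta^2}}{\sqrt{2\pi\Delta^2}}\;,\qquad
\Delta^2=\frac{\hbar}{2m\omega_0}\coth\frac{\hbar\omega_0}{2kT}\;.
\label{PT}
\end{equation}
Their explanation is that the momentum operator already accounts for the zero-point field. This explanation does not mention the potential, so one may ask for which potentials the prescription works.

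The closest later work known to us is that of Chen, Li, Nitzan and Subotnik \cite{Chen}, and we recall its conclusions. These authors coupled a two-level atom to the same thermal field. If $w_0,w_1$ are the populations and $\Gamma$ is the spontaneous emission rate, the reaction of the mean dipole gives
\begin{equation}
\dot w_1=-\Gamma w_0w_1\qquad\mbox{instead of}\qquad \dot w_1=-\Gamma w_1\;.
\label{two}
\end{equation}
Their simulations show an excess of excited atoms at high temperature. The excess disappears with the ``Ehrenfest+R'' method \cite{ChenR}, which supplies the missing decay together with a random dephasing. They left the equilibrium of systems with more levels for future work.

There are related findings for other models. Parandekar and Tully \cite{Tully} showed that mean field dynamics misses the Boltzmann law for finitely many levels in a bath with classical statistics. Katz and Gossiaux \cite{Katz} combined the subtraction of the zero-point noise with a different friction term, and examined one anharmonic potential numerically. Boyer \cite{Boyer} showed that a nonlinearity changes the radiative equilibrium of a classical oscillator. These works do not determine the potentials for which the prescription of \cite{Faria} is valid.

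We settle this question for weak coupling, and we extend (\ref{PT}) to general potentials. The equation to be studied is presented in section 2. In subsection 2.1 we prove that the prescription of \cite{Faria} gives the Gibbs state only for quadratic potentials. In subsection 2.2 we show that it can fail completely under an arbitrarily small anharmonicity. In subsection 2.3 we modify the radiation reaction and prove relaxation to the Gibbs distribution whenever the levels are nondegenerate. Section 3 contains the conclusions.

\section*{2. Charge in a confining potential according to the Schr\"{o}dinger picture}

Let $H=\vec p^{\;2}/2m+V(\vec x)$ in $d$ dimensions. By a {\it confining potential} we mean a smooth $V\geq0$ that grows at least as a positive power of $|\vec x|$, and that is polynomially bounded together with each of its derivatives. The spectrum of $H$ is then discrete. The eigenfunctions are exponentially decaying Schwartz functions, and the ground state $\phi_0$ is nondegenerate and positive. We denote by $\Pi_\epsilon$ the projector on the level $\epsilon$, and we put $\psi_\epsilon=\Pi_\epsilon\psi$. For $T>0$ the Gibbs state
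\begin{equation}
\rho_T=\sum_\epsilon g_\epsilon\Pi_\epsilon\;,\qquad
g_\epsilon=\frac{e^{-\epsilon/kT}}{{\rm Tr}\,e^{-H/kT}}\;,
\end{equation}
has finite moments of $H$ of all orders. A bar denotes the quantum expectation value, $\overline{X}=(\psi,X\psi)$, and $\langle\;\rangle$ denotes the ensemble average.

Up to a change of gauge, the prescription of \cite{Faria} is
\begin{equation}
i\hbar\frac{\partial\psi}{\partial t}
=\left[H-e\,\vec x\cdot(\vec E_T+\vec E_{RR})\right]\psi\;,\qquad
eE_{RR,j}=\frac{2e^2}{3c^3}\frac{d^3\overline{x_j}}{dt^3}\;.
\label{Sch}
\end{equation}
The thermal field is Gaussian, with zero mean and
\begin{equation}
\langle E_{T,j}(t)E_{T,l}(0)\rangle=\frac{4\hbar\,\delta_{jl}}{3\pi c^3}
\int_0^\infty d\omega\,\omega^3n(\omega)\cos\omega t\;,\qquad
n(\omega)=\frac{1}{e^{\hbar\omega/kT}-1}\;.
\label{cov}
\end{equation}

The result (\ref{PT}) holds for narrow lines, and we work in the same regime. For each pair $\nu=(j,\omega)$, where $\omega>0$ is a Bohr frequency, define
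\begin{equation}
A_\nu=\sum_\epsilon\Pi_\epsilon\,x_j\,\Pi_{\epsilon+\hbar\omega}\;,\qquad
\alpha_\nu=\overline{A_\nu}\;,\qquad
\gamma_\nu=\frac{4e^2\omega^3}{3\hbar c^3}\;,\qquad n_\nu=n(\omega)\;.
\end{equation}
We factor the free evolution out of $\psi$. The oscillating part of $x_j$ becomes $\sum_\omega(A_\nu e^{-i\omega t}+A_\nu^\dagger e^{i\omega t})$, and the third derivative in (\ref{Sch}) multiplies $\alpha_\nu e^{-i\omega t}$ by $i\omega^3$. By (\ref{cov}), the integrals $(ie/\hbar)\int_0^tE_{T,j}(s)e^{i\omega s}ds$ become independent at long times, with variances $\gamma_\nu n_\nu t$. Keeping the resonant terms, we obtain the It\^{o} equation
\begin{eqnarray}
d\psi&=&\sum_\nu\frac{\gamma_\nu}{2}\left(\alpha_\nu^*A_\nu-\alpha_\nu A_\nu^\dagger\right)\psi\,dt
+\sum_\nu\sqrt{\gamma_\nu n_\nu}\left(A_\nu^\dagger dZ_\nu-A_\nu dZ_\nu^*\right)\psi\nonumber\\
&&-\sum_\nu\frac{\gamma_\nu n_\nu}{2}\left(A_\nu^\dagger A_\nu+A_\nu A_\nu^\dagger\right)\psi\,dt\;.
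\label{av}
\end{eqnarray}
The $Z_\nu$ are independent complex Wiener processes, with $|dZ_\nu|^2=dt$ and $dZ_\nu^2=0$. The first sum is the radiation reaction, and the other two are due to the thermal field. The static part of $x_j$ gives no noise, because the spectrum in (\ref{cov}) vanishes at $\omega=0$. We have omitted the thermal level shift. It commutes with $H$, is a constant for quadratic $V$, and changes none of the conclusions below.

The passage from (\ref{Sch}) to (\ref{av}) is the standard weak coupling approximation, or stochastic averaging \cite{Khas}. We make no further approximation, and all our results are statements about the averaged dynamics.

We now make the meaning of (\ref{av}) precise. If $u,v$ are eigenfunctions and $\hbar\sigma=\epsilon_u-\epsilon_v$, the commutators of $H$ with $x_j$ and $p_j$ give
\begin{equation}
(u,p_jv)=im\sigma\,(u,x_jv)\;,\qquad (u,\partial_jV\,v)=m\sigma^2\,(u,x_jv)\;.
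\label{mat}
\end{equation}
We have $\|\vec p\,\psi_\epsilon\|^2\leq2m\epsilon\|\psi_\epsilon\|^2$, and $\hbar\omega\leq\epsilon$ in a downward transition from the level $\epsilon$. Hence
\begin{equation}
\sum_\nu\omega^2\|A_\nu\psi\|^2\leq\frac{2}{m}\,\overline{H}\;,\qquad
\sum_\nu\omega^4\|A_\nu\psi\|^2\leq\frac{2}{m\hbar^2}\,\overline{H^3}\;.
\label{bounds}
\end{equation}

Let $f$ be a polynomial in finitely many components of $\psi$ in an eigenbasis, and in their conjugates. It\^{o}'s formula applied to (\ref{av}) defines its drift ${\cal L}f$. For an eigenfunction $u$, the sums $\sum_\nu\omega^r(\|A_\nu u\|^2+\|A_\nu^\dagger u\|^2)$ converge for every $r$, because $x_ju$ is a Schwartz function. With (\ref{bounds}) and the Schwarz inequality, this shows that
\begin{equation}
|{\cal L}f|\leq C_f\,(1+\overline{H})^{1/2}\;,
\label{Lf}
\end{equation}
and that ${\cal L}f$ is continuous on each of the compact sets $\{\|\psi\|=1,\ \overline H\leq M\}$.

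A {\it solution} is a process of unit vectors for which every $f-\int_0^t{\cal L}f\,ds$ is a martingale. A {\it stationary ensemble} is a probability distribution of unit vectors, with finite mean energy, such that
\begin{equation}
\langle{\cal L}f\rangle=0\qquad\mbox{for every }f\;.
\label{stat}
\end{equation}
If a solution has bounded mean energy, the time averages of its distribution have limit points, by compactness. These are stationary ensembles. Indeed, the average of $\langle{\cal L}f\rangle$ over $[0,t]$ is $O(1/t)$, and (\ref{Lf}) allows the passage to the limit.

Finally, the density matrix of an ensemble, averaged over the free oscillations, is
\begin{equation}
\rho=\sum_\epsilon\langle\psi_\epsilon\psi_\epsilon^\dagger\rangle\;.
\label{rho}
\end{equation}

\subsection*{2.1) The effects of the thermal field and the Abraham--Lorentz force in a general potential}

Suppose that a stationary ensemble has $\rho=\rho_T$. We shall show that $V$ is quadratic. The levels and the Bohr frequencies may have any degeneracies.

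We begin with the energy balance. Take $f=\overline{h(H)}$, with $h(\epsilon)=\min(\epsilon-M,0)$. The radiation reaction contributes to ${\cal L}f$ the quantity
\begin{equation}
\sum_\nu\gamma_\nu\,{\rm Re}\left[\alpha_\nu^*\,(\psi,[h(H),A_\nu]\psi)\right]\;.
\end{equation}
The differences $h(\epsilon+\hbar\omega)-h(\epsilon)$ are nonnegative and increase to $\hbar\omega$ as $M\to\infty$. Each term is therefore bounded in modulus by $\hbar\omega\gamma_\nu\|A_\nu\psi\|^2$, and tends to $-\hbar\omega\gamma_\nu|\alpha_\nu|^2$. By (\ref{bounds}) the sum of the bounds has a finite average, so dominated convergence applies.

The average contribution of the thermal field depends only on $\rho$. With $\|\;\|_2$ the Hilbert--Schmidt norm, it is
\begin{equation}
\sum_{\nu,\epsilon}\gamma_\nu n_\nu\left[h(\epsilon+\hbar\omega)-h(\epsilon)\right]
(g_\epsilon-g_{\epsilon+\hbar\omega})\,\|\Pi_\epsilon A_\nu\|_2^2\;.
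\end{equation}
Since $n_\nu(g_\epsilon-g_{\epsilon+\hbar\omega})=g_{\epsilon+\hbar\omega}$, this increases to $\sum_\nu\hbar\omega\gamma_\nu\langle\|A_\nu\psi\|^2\rangle$. Thus (\ref{stat}) gives
\begin{equation}
0=\sum_\nu\hbar\omega\gamma_\nu\left\langle\|A_\nu\psi\|^2-|\alpha_\nu|^2\right\rangle
=\sum_\nu\hbar\omega\gamma_\nu\left\langle\|(A_\nu-\alpha_\nu)\psi\|^2\right\rangle\;.
\label{balance}
\end{equation}
Consequently, with probability one,
\begin{equation}
A_\nu\psi=\alpha_\nu\psi\qquad\mbox{for every }\nu\;.
\label{eigen}
\end{equation}
This is the condition under which damping preserves the purity of a state (compare \cite{Isar}).

We next convert (\ref{eigen}) into operator identities. Products of the $A_\nu$ and $A_\nu^\dagger$ shift the energy by a fixed amount, and we let them act level by level. If such an operator $C$ annihilates almost every $\psi$, then
\begin{equation}
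0=\langle\|C\psi_\epsilon\|^2\rangle=g_\epsilon\|C\,\Pi_\epsilon\|_2^2
\label{span}
\end{equation}
for every $\epsilon$, and so $C=0$. In particular, (\ref{eigen}) implies
\begin{equation}
[A_\nu,A_{\nu'}]=0\;.
\label{AA}
\end{equation}

More identities follow because the thermal field must preserve (\ref{eigen}). Fix $\nu$ and two vectors $u,v$ of the eigenbasis, and define the holomorphic polynomial
\begin{equation}
F(\psi)=(u,A_\nu\psi)(v,\psi)-(v,A_\nu\psi)(u,\psi)\;.
\end{equation}
By (\ref{eigen}), $F=0$ with probability one. Where $F=0$, only the quadratic variation of $F$ contributes to the drift of $|F|^2$. Writing $F'[\chi]$ for the derivative of $F$ in the direction $\chi$, we have there
\begin{equation}
{\cal L}|F|^2=\sum_{\nu'}\gamma_{\nu'}n_{\nu'}
\left(|F'[A_{\nu'}^\dagger\psi]|^2+|F'[A_{\nu'}\psi]|^2\right)\;.
\end{equation}
Every $n_{\nu'}$ is positive, so (\ref{stat}) forces $F'[A_{\nu'}^\dagger\psi]=0$. Put $C=[A_\nu,A_{\nu'}^\dagger]$. By (\ref{eigen}) we have $(A_\nu-\alpha_\nu)A_{\nu'}^\dagger\psi=C\psi$, and therefore
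\begin{equation}
0=F'[A_{\nu'}^\dagger\psi]=(u,C\psi)(v,\psi)-(v,C\psi)(u,\psi)\;.
\label{minor}
\end{equation}
With probability one this holds for all $u,v$ at once.

Suppose that $\omega'>\omega$, so that $C$ raises the energy. Choose $v$ in the lowest level occupied by $\psi$, with $(v,\psi)\neq0$. Then $(v,C\psi)=0$, and (\ref{minor}) gives $C\psi=0$. By (\ref{span}), $C=0$. Taking adjoints for $\omega'<\omega$, we obtain
\begin{equation}
[A_\nu,A_{\nu'}^\dagger]=0\qquad(\omega\neq\omega')\;.
\label{AAd}
\end{equation}

These identities determine the potential. Let $x_j^\sigma=\sum_\epsilon\Pi_{\epsilon+\hbar\sigma}x_j\Pi_\epsilon$ for real $\sigma$. Equations (\ref{AA}) and (\ref{AAd}) say that $[x_j^\sigma,x_l^{\sigma'}]=0$ whenever $\sigma$, $\sigma'$ and $\sigma+\sigma'$ are all nonzero. Let $u$ be an eigenfunction with excitation energy $\hbar\Omega>0$. Inserting a complete set of eigenfunctions and using (\ref{mat}), we find
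\begin{eqnarray}
-i\hbar\,(u,\partial_j\partial_lV\,\phi_0)&=&(p_ju,\partial_lV\,\phi_0)-(\partial_lV\,u,p_j\phi_0)\nonumber\\
&=&im^2\sum_\sigma\sigma(\Omega-\sigma)^2\,(u,[x_j^\sigma,x_l^{\Omega-\sigma}]\phi_0)=0\;.
\label{hess}
\end{eqnarray}
The two series that were combined converge absolutely, by the Schwarz inequality. Thus $\partial_j\partial_lV\,\phi_0$ is orthogonal to all excited states and is a multiple of $\phi_0$. Since $\phi_0>0$, all second derivatives of $V$ are constant.

The converse is the calculation of \cite{Faria}, applied to each normal mode. For quadratic $V$ the $A_\nu$ are linear combinations of annihilation operators, so (\ref{av}) preserves coherent states. The amplitudes of different modes evolve independently. For a mode of frequency $\omega_0$,
\begin{equation}
d\beta=-\frac{\gamma_0}{2}\beta\,dt+\sqrt{\gamma_0n(\omega_0)}\,dZ\;,\qquad
\gamma_0=\frac{2e^2\omega_0^2}{3mc^3}\;.
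\label{OU}
\end{equation}
The stationary distribution is Gaussian with $\langle|\beta|^2\rangle=n(\omega_0)$, which is the Glauber--Sudarshan representation of $\rho_T$ \cite{Glauber}. We have proved the following result.

\medskip
\noindent{\bf (I)} {\it Let $V$ be a confining potential in any dimension, and fix $T>0$. Equation (\ref{av}) has a stationary ensemble with $\rho=\rho_T$ if and only if $V$ is a polynomial of degree two. For any other $V$, no solution with bounded mean energy approaches $\rho_T$, even in time average.}

\subsection*{2.2) The effects of a small anharmonicity}

One might still expect the prescription to be accurate for nearly harmonic potentials. We shall see that it is not. Take $d=1$ and
\begin{equation}
V(x)=\tfrac12m\omega_0^2x^2+\lambda x^4\;,\qquad\lambda>0\;.
\label{quartic}
\end{equation}
The levels $\epsilon_0<\epsilon_1<\cdots$ are analytic in $\lambda>0$. As $\lambda\to0$ the eigenfunctions $\phi_a$ converge to the harmonic ones, and \cite{Simon}
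\begin{equation}
\epsilon_a=\hbar\omega_0\left(a+\tfrac12\right)
+\frac{3\lambda\hbar^2}{2m^2\omega_0^2}\left(a^2+a+\tfrac12\right)+O(\lambda^2)\;.
\end{equation}
For $b>a$, the first two coefficients of $\epsilon_b-\epsilon_a$ determine $b-a$ and $a+b$. Hence the Bohr frequencies are all distinct, except for countably many values of $\lambda$, which we exclude.

Write $\psi=\sum_ac_a\phi_a$ and $w_a=|c_a|^2$. For $a\neq b$ put $\omega_{ab}=|\epsilon_a-\epsilon_b|/\hbar$ and
\begin{equation}
\Gamma_{ab}=\frac{4e^2\omega_{ab}^3}{3\hbar c^3}\,|(\phi_a,\vec x\,\phi_b)|^2\;,\qquad n_{ab}=n(\omega_{ab})\;.
\label{rates}
\end{equation}
Each $A_\nu$ now links a single pair of levels. For a polynomial in the populations, (\ref{av}) gives
\begin{equation}
{\cal L}f=\sum_{a<b}\Gamma_{ab}\left\{n_{ab}w_aw_b\,D_{ab}^2f
+\left[n_{ab}(w_b-w_a)+w_aw_b\right]D_{ab}f\right\}\;,
\label{pop}
\end{equation}
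where $D_{ab}=\partial/\partial w_a-\partial/\partial w_b$. This function is continuous on the set $K=\{w_a\geq0,\ \sum_aw_a\leq1\}$, which is compact under coordinatewise convergence. For any solution, the time averaged distributions of $w$ therefore have limit points on $K$, and these satisfy $\langle{\cal L}f\rangle=0$. No bound on the energy is needed here. We choose any such limit point and call $N_a(\lambda)=\langle w_a\rangle$ its {\it long-time populations}.

Now let $\lambda\to0$, and write $n=n(\omega_0)$. The norms $\|x\phi_a\|$ stay bounded, so the matrix elements of $x$ converge. Thus $\Gamma_{a,a+1}\to(a+1)\gamma_0$ and $n_{a,a+1}\to n$, while $\Gamma_{ab}\to0$ for $|a-b|\geq2$. The diagonal element of $[p,V']=-i\hbar V''$, evaluated with (\ref{mat}), gives the sum rule
\begin{equation}
\sum_{b>a}\Gamma_{ab}-\sum_{b<a}\Gamma_{ab}=\frac{2e^2}{3m^2c^3}\,(\phi_a,V''\phi_a)\;\longrightarrow\;\gamma_0\;.
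\end{equation}
Hence, for each $a$, the whole sum $\sum_{b\geq a+2}\Gamma_{ab}$ tends to zero, and the factors $n_{ab}$ stay bounded. It follows that (\ref{pop}) converges uniformly on $K$ to its part with $b=a+1$, taken with the limiting coefficients. Without the drift $w_aw_b$, this limit is a Brownian energy process \cite{GKRV}.

Along a subsequence of any sequence $\lambda\to0$, the chosen distributions converge to one that is stationary for the limiting operator. The averages below refer to that distribution. Define
\begin{equation}
S_a=\sum_{b\leq a}w_b\;,\quad N_a=\langle w_a\rangle\;,\quad
q_a=\langle w_aw_{a+1}\rangle\;,\quad s_a=\langle w_a^2\rangle\;,\quad y_a=\langle w_aS_a\rangle\;,
\end{equation}
with $w_{-1}=0$. Only the pair $(a,a+1)$ changes $S_a$. The choices $f=S_a$, $f=S_a^2/2$ and $f=w_a^2/2$ give, respectively,
\begin{eqnarray}
n(N_a-N_{a+1})&=&q_a\;,\label{m1}\\
y_{a+1}-y_a&=&s_{a+1}-q_a-\frac{\langle w_aw_{a+1}S_a\rangle}{n}\;,\label{m2}\\
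(2a+1)s_a&=&(a+1)\left[2q_a+\frac{\langle w_a^2w_{a+1}\rangle}{n}\right]
+a\left[2q_{a-1}-\frac{\langle w_{a-1}w_a^2\rangle}{n}\right].\label{m3}
\end{eqnarray}

The first identity already gives a finite error at every temperature. The Gibbs weights tend to $g_a=n^a/(n+1)^{a+1}$, which satisfy $n(g_0-g_1)=g_1$. On the other hand, (\ref{m1}) and $w_0\leq1-w_1$ imply $n(N_0-N_1)\leq N_1-N_1^2$. With $\delta=\max_{a=0,1}|N_a-g_a|$ we obtain
\begin{equation}
(2n+1)\,\delta\;\geq\;N_1^2\;\geq\;g_1^2-2g_1\delta\;\geq\;g_1^2-\delta\;.
\label{gap}
\end{equation}

To go further we sum over the levels, in the spirit of the interaction estimates for dispersive equations \cite{CKSTT}. All the series converge, because $\sum_aw_a\leq1$. Since $y_0=s_0$ and $0\leq y_a\leq N_a\to0$, the sum of (\ref{m2}) is
\begin{equation}
\sum_as_a=\sum_aq_a+\frac1n\sum_a\langle w_aw_{a+1}S_a\rangle\;.
\label{sum2}
\end{equation}
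In (\ref{m3}) we divide by $2a+1$, drop the positive cubic term, and use $a/(2a+1)\leq1$ in the negative one. Summing, we get
\begin{equation}
\sum_as_a\geq\sum_a\left[\frac{2a+2}{2a+1}+\frac{2a+2}{2a+3}\right]q_a
-\frac1n\sum_a\langle w_aw_{a+1}^2\rangle\;.
\label{sum3}
\end{equation}
As $S_a+w_{a+1}\leq1$, the comparison of (\ref{sum2}) and (\ref{sum3}) yields
\begin{equation}
\sum_a\left[1-\frac1n+\frac{2}{(2a+1)(2a+3)}\right]q_a\leq0\;.
\end{equation}
If $n\geq1$, every bracket is positive and all the $q_a$ vanish. By (\ref{m1}) the $N_a$ are then equal, and since they are summable they are zero. The sequence $\lambda\to0$ was arbitrary, so we reach the following conclusion.

\medskip
\noindent{\bf (II)} {\it For the potential (\ref{quartic}), let $\lambda\to0$ outside the countable set above. Let $N_a(\lambda)$ be long-time populations of arbitrary solutions of (\ref{av}). At every $T>0$,
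\begin{equation}
\liminf_{\lambda\to0}\;\max_{a=0,1}|N_a(\lambda)-g_a|\;\geq\;\frac{n^2}{2(n+1)^5}\;.
\end{equation}
If $kT\geq\hbar\omega_0/\ln2$, then $N_a(\lambda)\to0$ for every level $a$.}
\medskip

At $kT=\hbar\omega_0/\ln2$, for example, the ground state should have population $1/2$, and the prescription gives zero in the limit. The order of the limits matters. Equation (\ref{av}) describes lines that are narrow compared with their anharmonic splitting, so the coupling is made small before $\lambda$.

\subsection*{2.3) The effects of the thermal field and a modified radiation reaction}

Equation (\ref{balance}) shows what is missing. In quantum electrodynamics the spontaneously emitted power is $\sum_\nu\hbar\omega\gamma_\nu\|A_\nu\psi\|^2$ \cite{Dalibard}, whereas the mean dipole emits only $\sum_\nu\hbar\omega\gamma_\nu|\alpha_\nu|^2$. We shall supply the difference without adding any random field. We assume that the levels are nondegenerate, as is always the case for $d=1$. The Bohr frequencies may coincide. We keep the notation $c_a$, $w_a$ and (\ref{rates}), and $g_a$ now denotes the Gibbs weights of $V$.

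Consider, in the first sum of (\ref{av}), the matrix elements that link a level $a$ to a higher level. In these we replace the mean value $\alpha_\nu$ by
\begin{equation}
\alpha_\nu^{(a)}=\frac{(\phi_a,A_\nu\psi)}{(\phi_a,\psi)}\;,
\end{equation}
which is a weak value in the sense of \cite{AAV}. The thermal terms are unchanged. The radiation reaction becomes
\begin{equation}
\left.\frac{dc_a}{dt}\right|_{RR}=\frac{G_a}{2c_a^*}-\frac{\Gamma_a}{2}\,c_a\;,\qquad
G_a=\sum_{b>a}\Gamma_{ab}w_b\;,\qquad\Gamma_a=\sum_{b<a}\Gamma_{ab}\;.
\label{new}
\end{equation}
This term is deterministic, is independent of $T$, and leaves the phases unchanged. It agrees with the Abraham--Lorentz term whenever (\ref{eigen}) holds, in particular on the coherent states of \cite{Faria}. If the Bohr frequencies are distinct, it is again produced by a classical field: each Fourier component of $\vec E_{RR}$ is divided by the population of its lower level.

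For two levels, (\ref{new}) gives the second law in (\ref{two}). The idea of restoring that law for each pair of levels is due to Chen et al. \cite{ChenR}. Here we dispense with their random dephasing, and we prove existence and thermalization with infinitely many levels.

We first deal with the singularity at $c_a=0$, much as one defines a Bessel process through its square. Let ${\cal A}$ be the algebra spanned by $1$ and by the monomials in which each amplitude either is absent or occurs as $c_a^rc_a^{*s}$ with $r,s\geq1$. According to (\ref{new}), the time derivative of such a factor is
\begin{equation}
\frac{r+s}{2}\,(G_a-\Gamma_aw_a)\,c_a^{r-1}c_a^{*\,s-1}\;,
\label{mono}
\end{equation}
which is not singular. The modified equation therefore defines a drift ${\cal L}'f$ for all $f\in{\cal A}$, on the whole ball $B=\{\sum_aw_a\leq1\}$. A solution is a process in $B$ for which $f-\int_0^t{\cal L}'f\,ds$ is a martingale for every $f\in{\cal A}$. Conservation of the norm will be proved below.

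For existence we use a theorem of Ethier and Kurtz (\cite{EK}, chapter 4, theorem 5.4). Suppose that an operator on the real continuous functions of a compact metric space has a dense domain and annihilates the constants. Suppose also that its value on $f$ is nonpositive at every maximum point of $f$. Then its martingale problem has a solution for every initial point.

The ball $B$ is compact and metrizable under coordinatewise convergence. The functions $|c_a|^2c_a$ separate its points, so ${\cal A}$ is dense by the Stone--Weierstrass theorem. The series defining ${\cal L}'f$ converge uniformly on $B$, so ${\cal L}'f$ is continuous.

To check the sign, keep only the transitions among the first $M$ levels. The thermal part then generates a diffusion that preserves the norm. By (\ref{mono}), the reaction part is the right derivative of $f$ along a curve in $B$. On this curve the phases are fixed (arbitrarily, where $c_a=0$) and the populations obey the truncated equations $\dot w_a=G_a-\Gamma_aw_a$. Both parts are thus nonpositive at a maximum of $f$. Letting $M\to\infty$ gives ${\cal L}'f\leq0$ there, and solutions exist.

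Now take any solution that starts from a unit vector, and put $N_a(t)=\langle w_a(t)\rangle$. Since the levels are nondegenerate, $A_\nu^\dagger A_\nu$ and $A_\nu A_\nu^\dagger$ are diagonal. Moreover, each component of $A_\nu\psi$ or $A_\nu^\dagger\psi$ contains at most one amplitude. Hence
\begin{equation}
{\cal L}'w_a=\sum_{b\neq a}\Gamma_{ab}n_{ab}(w_b-w_a)+G_a-\Gamma_aw_a\;.
\end{equation}
This expression is linear in the populations, and its average gives Einstein's rate equations,
\begin{equation}
\frac{dN_a}{dt}=\sum_{b\neq a}(N_bR_{ba}-N_aR_{ab})\;,\qquad
R_{ab}=\left\{\begin{array}{ll}\Gamma_{ab}\,n_{ab}&(b>a)\;,\\ \Gamma_{ab}\,(n_{ab}+1)&(b<a)\;.\end{array}\right.
\label{Einstein}
\end{equation}
The rates satisfy $g_aR_{ab}=g_bR_{ba}$. Using $\omega n(\omega)\leq kT/\hbar$ and (\ref{mat}), we also have
\begin{equation}
\sum_{a\neq b}g_aR_{ab}=2\sum_{a<b}g_a\Gamma_{ab}n_{ab}\leq{\rm const}\sum_ag_a\epsilon_a<\infty\;.
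\label{finite}
\end{equation}

All levels are connected by chains of nonzero rates. To see this, let $Q$ project on the levels connected to the ground state. By (\ref{mat}), $Q$ commutes with each $p_j$ on the form domain of $H$, which is a core for $p_j$. It therefore commutes with translations. An eigenfunction outside its range would be orthogonal to all translates of $\phi_0$, so the product of their Fourier transforms would vanish. This is impossible, because both transforms are analytic and not identically zero.

An irreducible Markov chain that satisfies detailed balance with the probabilities $g_a$, and the condition (\ref{finite}), does not explode, and its distribution converges to $g_a$ \cite{Norris}. Iterating the integral form of (\ref{Einstein}) shows that $N_a(t)$ is at least the distribution of this chain with the same initial values. The latter has total one, while $\sum_aN_a(t)\leq1$, so the two are equal. In particular $\|\psi(t)\|=1$ with probability one at each time. This proves our last result.

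\medskip
\noindent{\bf (III)} {\it Let $V$ be a confining potential with nondegenerate levels, in particular any confining potential in one dimension, and let $T>0$. With the radiation reaction (\ref{new}), equation (\ref{av}) has a solution for every normalized initial state. Every solution stays normalized and obeys (\ref{Einstein}) at all times. Its density matrix (\ref{rho}) converges to $\rho_T$ in trace norm, and the corresponding position density converges in $L^1$ to}
\begin{equation}
P_T(\vec x)=\frac{\sum_ae^{-\epsilon_a/kT}\,|\phi_a(\vec x)|^2}{\sum_ae^{-\epsilon_a/kT}}\;.
\label{final}
\end{equation}

For the harmonic oscillator, (\ref{final}) is the distribution (\ref{PT}), now reached from every initial state. With the Abraham--Lorentz force, (\ref{av}) only displaces the initial wave function of the oscillator in phase space, so an excited eigenstate never thermalizes.

\section*{3. Conclusions}

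We have determined the exact range of validity, at weak coupling, of the prescription of Faria et al. \cite{Faria}. The thermal field and the Abraham--Lorentz force can sustain the Gibbs state only for quadratic potentials. For any other potential, equilibrium also requires the emission due to the quantum fluctuations of the dipole, and the momentum operator does not supply it. The resulting error does not vanish with the anharmonicity.

Their proposal to leave the zero-point field out of the Schr\"{o}dinger equation can nevertheless be kept. With the radiation reaction (\ref{new}), the thermal field is the only source of randomness, and the result (\ref{PT}) extends to every one-dimensional confining potential and every initial state. For these systems, this also answers the question about several levels raised in \cite{Chen}.

Some limitations remain. We have not estimated the error of the averaging that leads from (\ref{Sch}) to (\ref{av}). We do not know whether the complete depletion in (II) persists for $kT<\hbar\omega_0/\ln2$. Result (III) concerns the density matrix (\ref{rho}), and asserts neither the uniqueness of the random process nor correct line shapes.

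\end{document}
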